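\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{frontmatter}

\title{Manakov Soliton Trains with Gain/Loss in Periodic Potentials: Time-Uniform Toda Equations, a Sharp Pinning Criterion and Polarization Locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$-soliton trains of the nonlinear Schr\"odinger equation (NLSE) and of the Manakov model with a weak periodic potential and weak linear, cubic and quintic gain/loss. We prove that the soliton parameters obey a perturbed complex Toda chain (PCTC), completed by an explicit equation for the polarization vectors. If the linear term is a loss, the remainders are bounded uniformly in time for as long as the parameters stay in the adiabatic region. We then find the gain/loss coefficients for which well-separated trains remain pinned by the potential forever. Apart from borderline cases, three explicit inequalities are necessary and sufficient. One of them fixes the sign of a friction force that is absent from the usual PCTC. Finally, we prove that gain/loss makes the polarizations of two pinned solitons nearly parallel, whatever their initial values.
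\end{abstract}

\end{frontmatter}

\section{Introduction}

In the presence of a periodic potential and of gain/loss, the NLSE \cite{ZS} and the Manakov model \cite{Man} are the cases $d=1$ and $d=2$ of
\begin{equation}\label{eq:main}\begin{gathered}
iu_t+\tfrac12u_{xx}+|u|^2u=\eps^2V(x)u+i\eps g(|u|^2)u,\qquad u(x,t)\in\mathbb C^d,\\
V(x)=-A\cos\Omega x,\qquad g(\rho)=\gamma+\beta\rho+\eta\rho^2 .
\end{gathered}\end{equation}
Here $A\ge0$, $\Omega>0$, and $\eps>0$ is small. Throughout we assume that gain and loss compensate each other on the soliton of unit amplitude:
\begin{equation}\label{eq:bal}
\gamma+\tfrac23\beta+\tfrac8{15}\eta=0 .
\end{equation}
Compensation at any other amplitude reduces to this case by scaling. When neighboring solitons have overlap of order $\eps^2$, their interaction, the potential and the gain/loss all act on the same slow time $\tau=\eps t$.

The adiabatic method of Karpman and Solov'ev \cite{KS} replaces such an equation by a system for the soliton parameters. For $N$ solitons it leads to the complex Toda chain \cite{GKUE}. Formal versions for vector solitons, including the motion of the polarizations, can be found in \cite{Yang,GTK}. Gain/loss was added in \cite{CGT} for the NLSE. Gerdjikov and Todorov \cite{GT} then obtained the PCTC for eq.~(\ref{eq:main}), and their paper is our starting point. They proposed two choices of $(\gamma,\beta,\eta)$ compatible with adiabaticity, observed numerically that the potential can bind a train, and concluded that gain/loss does not influence the polarizations. Their derivation is formal and their tests cover finite times. The question of how long the chain remains applicable is raised again in \cite{GT2}.

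The closest rigorous results concern other regimes. Holmer and Lin \cite{HL} justified the equations for two symmetric solitons of the unperturbed NLSE, for times up to $\eps^{-1}|\log\eps|$ in our notation. The stability of pulses under Ginzburg--Landau perturbations was analyzed in \cite{KaSa}. Reductions valid for all times are known for parabolic equations, where the single pulse has a fixed spectral gap \cite{ZM,RLZT}, and long-time pinning has recently been studied for periodic waves of a damped and driven NLSE \cite{Ben}. Equation (\ref{eq:main}) has no diffusion, its damping rate tends to zero with $\eps$, and it has gain in the soliton cores.

We improve the results of \cite{GT} in three ways.

i) We prove the PCTC for all $N$ and $d$ and for arbitrary phases and polarizations (Theorem~\ref{th:1}). For $\gamma<0$ the bounds on the remainders do not deteriorate with time.

ii) We determine which coefficients keep a pinned train adiabatic for all $t\ge0$ (Theorem~\ref{th:2}). Put $Z=\pi\Omega/2$ and
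\begin{equation}\label{eq:Phi}\begin{gathered}
\Gamma=4\gamma-\tfrac{32}{15}\eta,\qquad \Phi=-\gamma\Phi_1+\eta\Phi_2,\\
\Phi_1=\frac{\pi^2}{2}\Big(2\coth^2Z-\frac{3\coth Z}{Z}+\frac1{Z^2}-\frac13\Big),\\
\Phi_2=\frac4{15}\sum_{j=1}^\infty\frac{\Omega^2}{4j^2+\Omega^2}\Big(5-\frac8j+\frac4{j^2}\Big).
\end{gathered}\end{equation}
If $A>0$ and $\gamma\Gamma\Phi\neq0$, well-separated pinned trains are stable if and only if $\gamma<0$, $\Gamma>0$ and $\Phi>0$, that is,
\begin{equation}\label{eq:window}
\gamma<0,\qquad \frac{15}{8}<\frac{\eta}{\gamma}<\frac{\Phi_1}{\Phi_2}.
\end{equation}
The first two conditions are the familiar ones for the stability of the background and of the amplitude. The third is new, as far as we know.

iii) We show that on long times gain/loss changes the polarizations by an amount of order one (Theorem~\ref{th:3}).

Section 2 contains the one-soliton theory and the precise meaning of adiabaticity. In Section 3 we derive the PCTC with its error bounds. Section 4 is devoted to pinned trains and Section 5 to their polarizations. The integrals that we use are collected in the Appendix.

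\section{Preliminaries}

\subsection{Linearization around one soliton}

We write $\la f,h\ra=\re\int f^\dag h\,dx$, and we denote the norms of $H^1$ and $L^2$ by $\|\cdot\|$ and $\|\cdot\|_2$. A dot means $d/d\tau$. The function $\psi=e^{-it/2}u$ satisfies
\begin{equation}\label{eq:psi}\begin{gathered}
\psi_t=\mathcal F(\psi):=-iH'(\psi)+\eps G(\psi),\qquad G(\psi)=g(|\psi|^2)\psi,\\
H(\psi)=\frac14\int\big(|\psi_x|^2+|\psi|^2+2\eps^2V|\psi|^2-|\psi|^4\big)\,dx .
\end{gathered}\end{equation}
Since $H^1(\mathbb R)$ is an algebra, solutions exist as long as $\|\psi\|$ stays bounded. The energy and virial identities below are obtained for smooth data and extend to $H^1$ by approximation.

Let $Q=\sech y$, $T=\tanh y$, $\Lambda=Q+yQ'$ and
\[
L_0=\tfrac12(1-\partial_y^2),\qquad L_-=L_0-Q^2,\qquad L_+=L_0-3Q^2 .
\]
The kernels of $L_-$ and $L_+$ are spanned by $Q$ and $Q'$ respectively. Moreover $L_-(yQ)=-Q'$ and $L_+\Lambda=-Q$.

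For a unit vector $n\in\mathbb C^d$, the linearization of (\ref{eq:psi}) at $Qn$ with $\eps=0$ is $f_t=-iL_nf$. The real-linear operator $L_n$ acts as $L_+$ on $\re n^\dag f$, and as $L_-$ on $\im n^\dag f$ and on the components orthogonal to $n$. The tangent vectors to the soliton family are
\begin{equation}\label{eq:Y0}
Y^0[m]=(-m^1Q'+im^2yQ+m^3\Lambda)n+Qm^4,
\end{equation}
with $m^1,m^2,m^3\in\mathbb R$, $m^4\in\mathbb C^d$ and $\re n^\dag m^4=0$. The form $\la\cdot,i\,\cdot\ra$ is nondegenerate on them. Let
\[
\mathcal H_n=\{f\in H^1:\ \la f,iY^0[m]\ra=0\ \text{ for all }m\}.
\]
Each $L_nY^0[m]$ has the form $iY^0[m']$, so the linearized flow $e^{-itL_n}$ preserves $\mathcal H_n$. It also preserves $\la L_nf,f\ra$. By Weinstein's estimate \cite{Wei}, and by the positivity of $L_-$ on $Q^\perp$,
\begin{equation}\label{eq:coer}
\la L_nf,f\ra\ge c\|f\|^2,\qquad f\in\mathcal H_n .
\end{equation}

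\begin{lemma}\label{lem:rage}
Uniformly in $n$ and in $f\in\mathcal H_n$ with $\|f\|\le1$,
\[
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\big\|\sech(y/2)\,e^{-itL_n}f\big\|_2\,dt=0 .
\]
\end{lemma}

\begin{proof}
By unitary invariance we may fix $n$. By (\ref{eq:coer}) the flow is a unitary group on the complexification of $\mathcal H_n$, equipped with the energy norm. We claim that its generator has no eigenvalue $z$. The value $z=0$ is excluded by (\ref{eq:coer}).

For $z\ne0$ we use the factorization of \cite{CGNT}. The operator $\mathsf A=\partial_y+T$ satisfies $\mathsf A^*\mathsf A=2L_-$, $\mathsf A\mathsf A^*=2L_0$ and $\mathsf AL_+\mathsf A^*=\mathsf A^*L_0\mathsf A$. Hence
\[
\mathsf AL_-=L_0\mathsf A,\qquad \mathsf A^2L_+L_-=L_0^2\mathsf A^2 .
\]
The component $(f_1,f_2)$ of an eigenfunction along $n$ obeys $zf_1=L_-f_2$ and $L_+L_-f_2=-z^2f_2$. Since $L_0^2$ has no eigenfunctions in $L^2$, we get $\mathsf A^2f_2=0$, so $f_2\in{\rm span}\{Q,yQ\}$. Then $L_+L_-f_2=0$, and therefore $f_2=f_1=0$. In the same way the other components lie in $\ker\mathsf A=\ker L_-$ and vanish.

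Multiplication by $\sech(y/2)$ is a compact operator $\mathsf K:H^1\to L^2$. The RAGE theorem \cite[Sect.~5.4]{CFKS} states that, for a unitary group without eigenvectors, the time averages of the conjugates of a compact operator tend to zero in operator norm. Apply it to $\mathsf K^*\mathsf K$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The dressed soliton}

The perturbations deform each soliton. As in \cite{KMR}, we construct the deformed profile to high order. We seek $\psi=U(x-\xi;\xi,p,b)\,n$ with a scalar $U$ and
\[
\dot\xi=p,\qquad \dot p=P(\xi,p,b),\qquad \dot b=B(\xi,p,b),\qquad \dot n=ibn .
\]
With $y=x-\xi$ and $\mathcal D=p\,\partial_\xi+P\partial_p+B\partial_b$, we require
\begin{equation}\label{eq:U}
\eps(ib-p\,\partial_y+\mathcal D)U=\mathcal F(U),\qquad \int y|U|^2dy=\int\Lambda\im U\,dy=0 .
\end{equation}
Let $\mathcal S$ consist of the polynomials in $(p,b)$ whose coefficients are smooth in $(y,\xi)$ and $2\pi/\Omega$-periodic in $\xi$, with each derivative bounded by $C(1+|y|)^Me^{-|y|}$ for some $C,M$. Define
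\begin{gather*}
F(\Omega)=\int Q^2\cos\Omega y\,dy=\frac{2Z}{\sinh Z},\\
W(\xi)=\frac12\int Q^2V(y+\xi)\,dy=-\frac{AF}2\cos\Omega\xi .
\end{gather*}

\begin{lemma}\label{lem:U}
Equations (\ref{eq:U}) have a unique solution in formal series $U=Q+\sum_{j\ge1}\eps^jU_j$, $P=\sum_{j\ge0}\eps^jP_j$, $B=\sum_{j\ge0}\eps^jB_j$ with $U_j\in\mathcal S$. The real functions $P_j,B_j$ are polynomial in $(p,b)$, and smooth and periodic in $\xi$. The first terms are
\begin{equation}\label{eq:U1}\begin{gathered}
U_1=b\Lambda+i(py+\theta)Q,\qquad \theta=-\gamma\log\cosh y-\tfrac15\eta Q^2+{\rm const},\\
P_0=-W'(\xi),\qquad B_0=-\Gamma b ,
\end{gathered}\end{equation}
where $\int\theta Q\Lambda=0$. The solution has two symmetries:

(a) $(y,\xi,p)\to(-y,-\xi,-p)$ sends $(U,P,B)$ to $(U,-P,B)$;

(b) $(b,\eps)\to(-b,-\eps)$ sends $(U,P,B)$ to $(\bar U,P,-B)$.
\end{lemma}

\begin{proof}
At order $\eps$, eq.~(\ref{eq:U}) reads $L_+\re U_1=-bQ$ and $L_-\im U_1=-pQ'-g(Q^2)Q$. Condition (\ref{eq:bal}) gives $(Q^2\theta')'=2g(Q^2)Q^2$, so $U_1$ is as stated. At order $\eps^j$ with $j\ge2$ we have
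\[
L_+\re U_j+iL_-\im U_j=-P_{j-2}\,yQ+iB_{j-2}\Lambda+f_j ,
\]
where $f_j\in\mathcal S$ is known from the earlier steps. The real part must be orthogonal to $Q'$ and the imaginary part to $Q$. This determines $P_{j-2}$ and $B_{j-2}$, because $\int yQQ'=-1$ and $\int Q\Lambda=1$. Variation of constants gives $U_j\in\mathcal S$, and the two normalizations fix the free multiples of $Q'$ and $iQ$. Uniqueness implies (a) and (b).

The quantities $\rho=|U|^2$ and $v=\partial_y\arg U-\eps p$ are formal series. The coefficients of $\rho/Q^2$ and of $v$ grow at most polynomially in $y$. In these variables (\ref{eq:U}) gives
\begin{gather}
\eps\mathcal D\rho+(\rho v)_y=2\eps g(\rho)\rho,\label{eq:M1}\\
\eps^2P+\eps\mathcal Dv+vv_y+\partial_y\Big(-\frac{(\sqrt\rho)_{yy}}{2\sqrt\rho}-\rho\Big)+\eps^2V'(y+\xi)=0 .\label{eq:M2}
\end{gather}
To first order, $\rho$ is the density of the soliton of amplitude $1+\eps b$. Integration of (\ref{eq:M1}) therefore yields $B_0=(2\gamma+4\beta+\frac{16}3\eta)b=-\Gamma b$. Next multiply (\ref{eq:M2}) by $\rho$ and integrate. The fourth term gives zero, and $\int Q^2\theta'\theta''=0$ by parity. At order $\eps^2$ we obtain $P_0=-W'$.
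\end{proof}

From now on we fix an integer $J\ge4$ and truncate $U$ after $\eps^J$, and $P,B$ after $\eps^{J-2}$. The differential equation in (\ref{eq:U}) then holds up to $O(\eps^{J+1})$ in $\mathcal S$.

\subsection{Adiabatic trains}

Fix $K\ge2$ and let $\eps^J\le\sigma\le K\eps^2$. With $\Delta_k=\xi_{k+1}-\xi_k$, the \emph{adiabatic region} is
\begin{equation}\label{eq:A}
\mathcal A:\qquad |p_k|<K,\qquad |b_k|<K,\qquad e^{-\Delta_k}<\sigma,\qquad |n_k|=1 .
\end{equation}
The vector $n_k\in\mathbb C^d$ carries both the phase and the polarization of the $k$-th soliton. We set $\Pi_k=1-n_kn_k^\dag$ and
\begin{gather*}
\Psi=\sum_{k=1}^N\Psi_k,\qquad \Psi_k=U(x-\xi_k;\xi_k,p_k,b_k)\,n_k,\\
Y_k[m]=\big(m^1\partial_{\xi_k}+\eps^{-1}m^2\partial_{p_k}+\eps^{-1}m^3\partial_{b_k}\big)\Psi_k+Um^4 .
\end{gather*}
The tangent vector $Y_k[m]$ equals (\ref{eq:Y0}), with $y=x-\xi_k$ and $n=n_k$, up to $O(\eps)$. Its derivatives with respect to $(\xi_k,\eps p_k,\eps b_k,n_k)$ are bounded, because $U_1$ is affine in $(p,b)$. We decompose the solution as
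\begin{equation}\label{eq:dec}
\psi=\Psi+w,\qquad \la w,iY_k[m]\ra=0\quad\text{for all }k,m .
\end{equation}
An initial datum is \emph{admissible} if it has the form (\ref{eq:dec}) with parameters in $\mathcal A$ and $\|w(0)\|<K\eps$. By the implicit function theorem these data form an open subset of $H^1$. For the same reason (\ref{eq:dec}) persists, with $C^1$ parameters, while they stay in $\mathcal A$ and $w$ stays small.

\begin{remark}
The initial condition used in \cite{GT} is the sum of the solitons $2\nu_k\sech(2\nu_k(x-\xi_k))e^{2i\mu_k(x-\xi_k)}n_k$. If $2\nu_k=1+\eps b_k$ and $2\mu_k=\eps p_k$, it differs from $\Psi$ by $-i\eps\sum_k(\theta Q)(x-\xi_k)n_k+O(\eps^2)$. Since $\theta$ is even and $\int\theta Q\Lambda=0$, the orthogonality conditions hold up to $O(\eps^2)$. They become exact after a change of $(\xi_k,\eps p_k,\eps b_k,n_k)$ by $O(\eps^2)$. These data are therefore admissible, after enlarging $K$ and $\sigma$ by fixed factors.
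\end{remark}

Below, constants may depend on $N,d,K,J$, on $A,\Omega,\gamma,\beta,\eta$, and on the numbers $\tau_0,\kappa$ introduced later. They do not depend on $\eps$, $\sigma$, $t$ or the datum. The symbol $o(1)$ refers to $\eps\to0$, with the same uniformity.

\section{Karpman--Solov'ev equations and the PCTC with error bounds}

Put $\tau_0=\infty$ if $\gamma<0$, and fix any finite $\tau_0$ otherwise. Consider an admissible datum and an initial time interval on which $\tau<\tau_0$, the parameters lie in $\mathcal A$, and
\begin{equation}\label{eq:boot}
\|w\|\le K_1\eps .
\end{equation}
The large constant $K_1$ will be chosen in Subsection 3.3, where assumption (\ref{eq:boot}) is removed. Near the solitons we measure $w$ by
\[
\|w\|_\loc^2=\int\zeta^2\big(|w|^2+|w_x|^2\big)dx,\qquad \zeta=\sum_k\sech\frac{x-\xi_k}{2}.
\]
We also use a partition of unity $\sum_k\chi_k^2=1$ with $\chi_k=1$ for $|x-\xi_k|\le\frac12|\log\eps|$ and $\chi_k',\chi_k''=o(1)$. By (\ref{eq:dec}), the translate of $\chi_kw$ by $\xi_k$ is within $o(1)\|w\|$ of $\mathcal H_{n_k}$.

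\subsection{Equations for the soliton parameters}

The deviation from one-soliton motion is described by
\[
m_k=\big(\eps(\dot\xi_k-p_k),\ \eps^2(\dot p_k-P),\ \eps^2(\dot b_k-B),\ \eps(\dot n_k-ib_kn_k)\big),
\]
where $P,B$ are evaluated at $(\xi_k,p_k,b_k)$. Put $X=\sum_kY_k[m_k]$. By Lemma~\ref{lem:U},
\[
\Psi_t=\sum_k\mathcal F(\Psi_k)+O(\eps^{J+1})+X=:\mathcal F(\Psi)-iS+X .
\]
The source $S$ depends on $t$ only through the parameters. In $\mathcal A$ we have $\Delta_k^Me^{-\Delta_k}\le C\sigma|\log\eps|^M$ for every $M$. Also $|U|\le Ce^{-|y|}(1+\eps|y|^M)$ for some $M$, and the same bound holds for the derivatives of $U$. Hence $|\Psi_k|^2|\Psi_j|\le C\sigma e^{-|x-\xi_k|/2}$ for $j\ne k$, and likewise for derivatives. It follows that
\begin{equation}\label{eq:S}
S=|\Psi|^2\Psi-\sum_k|\Psi_k|^2\Psi_k+O_{H^1}(\eps\sigma),\qquad \|S\|+\|\partial S\|\le C\sigma ,
\end{equation}
where $\partial$ is any first derivative with respect to $\xi_k,p_k,b_k,n_k$. The remainder satisfies
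\begin{equation}\label{eq:w}\begin{gathered}
w_t=-i\mathcal Z+\eps D-X,\\
\mathcal Z=H'(\Psi+w)-H'(\Psi)-S,\qquad D=G(\Psi+w)-G(\Psi).
\end{gathered}\end{equation}

Let $Y=Y_k[m]$ with $|m|\le1$. We keep $m$ fixed in time, except that $m^4$ is projected onto the current tangent space of the sphere. Differentiating $\la w,iY\ra=0$ gives
\[
\la X,iY\ra=-\la\mathcal Z,Y\ra+\eps\la D,iY\ra+\la w,iY_t\ra .
\]
Here $\mathcal Z=H''(\Psi)w-S+O(|w|^2)$ and $\|Y_t/\zeta\|_2\le C(\eps+|m_k|)$. Moreover $H''(\Psi)Y=iY_k[m']+f$ for some $m'$, with $\|f/\zeta\|_2\le C\eps$, and $\la w,iY_k[m']\ra=0$. Therefore
\begin{equation}\label{eq:mod}
\la X,iY\ra=\la S,Y\ra+O\big((\eps+|m_k|)\|w\|_\loc\big).
\end{equation}
Up to $O(\eps)$, the matrix of the left hand side is block diagonal, with the invertible blocks defined by (\ref{eq:Y0}). Thus
\begin{equation}\label{eq:m}
|m_k|\le C(\sigma+\eps\|w\|_\loc)\le C\eps^2 .
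\end{equation}
In particular $\dot\xi_k,\dot p_k,\dot b_k,\dot n_k$ are bounded.

\subsection{Radiation leaves the solitons}

\begin{lemma}\label{lem:loc}
For every $\delta>0$ there are $\ell$ and $C_\delta$ such that, for small $\eps$, on every subinterval $[t_0,t_0+\ell]$,
\[
\frac1\ell\int_{t_0}^{t_0+\ell}\|w\|_\loc\,dt\le\delta\bar w+C_\delta\sigma,\qquad \bar w:=\sup_{[t_0,t_0+\ell]}\|w\| .
\]
\end{lemma}

\begin{proof}
On this interval the parameters change by $O(\eps\ell)$. We may therefore freeze $\xi_k$, $n_k$, $\chi_k$ and $\zeta$ at $t_0$. By (\ref{eq:boot})--(\ref{eq:m}),
\begin{equation}\label{eq:frozen}
iw_t=L_0w-\sum_kQ^2(x-\xi_k)\big(w+2\re(n_k^\dag w)n_k\big)+f,
\end{equation}
with $\|f\|_2\le C_\ell(\sigma+\eps\bar w)$. So $\chi_kw$ solves the one-soliton linearized equation up to an error of size $C_\ell(\sigma+o(1)\bar w)$ in $L^2$. The linearized flow is bounded on $L^2$ for bounded times. Duhamel's formula and Lemma~\ref{lem:rage} give
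\begin{equation}\label{eq:L2loc}
\frac1\ell\int_{t_0}^{t_0+\ell}\|\zeta w\|_2\,dt\le\delta_\ell\bar w+C_\ell(\sigma+o(1)\bar w),\qquad \lim_{\ell\to\infty}\delta_\ell=0 .
\end{equation}
For the derivative we use the weight $\Theta=\sum_k\tanh((x-\xi_k)/2)$. It satisfies $\Theta'\ge c\zeta^2$ and $|\Theta'''|\le C\zeta^2$. The virial identity for (\ref{eq:frozen}) is
\[
\frac d{dt}\int\Theta\im(w^\dag w_x)=\int\Theta'|w_x|^2-\frac14\int\Theta'''|w|^2+O\big(\bar w(\|\zeta w\|_2+\|f\|_2)\big).
\]
Integrating it and using (\ref{eq:L2loc}), we find
\[
\frac1\ell\int_{t_0}^{t_0+\ell}\|\zeta w_x\|_2^2\,dt\le C(\ell^{-1}+\delta_\ell)\bar w^2+C_\ell\bar w(\sigma+o(1)\bar w).
\]
Choose $\ell$ large and then $\eps$ small. The inequalities of Cauchy--Schwarz and Young finish the proof.
\end{proof}

\subsection{Damping of the radiation}

Introduce the energy
\[
\mathcal E=H(\Psi+w)-H(\Psi)-\la H'(\Psi),w\ra-\la S,w\ra+C_1\sigma^2 .
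\]
Localizing as in \cite{MMT}, we have $\la H''(\Psi)w,w\ra=\sum_k\la L_{n_k}\chi_kw,\chi_kw\ra+o(1)\|w\|^2$, with $L_{n_k}$ centered at $\xi_k$. Hence, by (\ref{eq:coer}), for $C_1$ large and $\eps$ small,
\begin{equation}\label{eq:equiv}
c_0(\|w\|^2+\sigma^2)\le\mathcal E\le c_0^{-1}(\|w\|^2+\sigma^2),
\end{equation}
where $c_0$ does not depend on $K_1$. By (\ref{eq:w}),
\[
\mathcal E_t=\eps\la\mathcal Z,D\ra-\la\mathcal Z,X\ra+\la H'(\Psi+w)-H'(\Psi)-H''(\Psi)w,\Psi_t\ra-\la S_t,w\ra .
\]
The third term is $O(\eps\|w\|\|w\|_\loc)$, since $|\Psi_t|\le C\eps\zeta$. The fourth is $O(\eps\sigma\|w\|)$ by (\ref{eq:S}).

In the second term we substitute $i\mathcal Z=\eps D-X-w_t$. Using $\la X,iX\ra=0$ and $\la w_t,iY\ra=-\la w,iY_t\ra$, we get
\[
\la\mathcal Z,X\ra=\eps\la D,iX\ra-\la w_t,iX\ra=O\big(\eps\|w\|\max_k|m_k|\big).
\]

For the first term, note that every monomial in $D-\gamma w$ either contains a factor $\Psi$ or has degree at least three in $w$. Thus $\|D-\gamma w\|\le C(\|w\|_\loc+\|w\|^3)$. In addition,
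\[
\|\mathcal Z\|_{H^{-1}}\le C\sqrt{\mathcal E},\qquad \la\mathcal Z,w\ra=2\mathcal E+O(\sigma\sqrt{\mathcal E}+\|w\|^3).
\]
Collecting the four terms, we obtain
\begin{equation}\label{eq:Et}
\mathcal E_t=2\eps\gamma\mathcal E+O\Big(\eps\sqrt{\mathcal E}\,\big(\|w\|_\loc+\sigma+\eps\sqrt{\mathcal E}\big)\Big).
\end{equation}

At a given instant the error in (\ref{eq:Et}) can be as large as the main term, but it is small on average. Indeed, $|\mathcal E_t|\le C\eps\mathcal E$, so $\mathcal E$ changes by a factor $1+O(\eps\ell)$ during a time $\ell$. Lemma~\ref{lem:loc} and Young's inequality then give
\[
\mathcal E(t+\ell)\le\big[1+\eps\ell\big(2\gamma+C\delta+o(1)\big)\big]\mathcal E(t)+C_\delta'\,\eps\ell\sigma^2 .
\]
If $\gamma<0$, choose $\delta$ so that the inner bracket is at most $\gamma$. Iteration yields $\mathcal E(t)\le2e^{\gamma\tau}\mathcal E(0)+C\sigma^2$. If $\gamma\ge0$, bound the bracket by $2\gamma+1$ and use $\tau<\tau_0$. In both cases (\ref{eq:equiv}) gives
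\begin{equation}\label{eq:wbound}
\|w\|\le C_0e^{\gamma\tau/2}\|w(0)\|+C\sigma ,
\end{equation}
with $C_0\ge1$ independent of $K_1$. Take $K_1=3C_0K$. Since $\sigma\le K\eps^2$, the bound (\ref{eq:wbound}) strictly improves (\ref{eq:boot}) for small $\eps$. By continuity, (\ref{eq:boot}) can be dropped from the assumptions.

The initial burst of radiation is measured by
\[
\lambda(\tau)=\eps^{-1}\max\big(\|w\|_\loc-C_2\sigma,\,0\big),
\]
where $C_2$ is a large constant. By (\ref{eq:wbound}), $\lambda\le Ce^{\gamma\tau/2}$. Also $\lambda=0$ for $\tau\ge C|\log\eps|$, and $\lambda\equiv0$ if $\|w(0)\|\le K\sigma$. On any fixed interval $[0,\tau_1]$, Lemma~\ref{lem:loc} gives $\int\lambda\,d\tau\le C\delta\tau_1+o(1)$ for every $\delta>0$. Together with the exponential bound, this shows that the integral of $\lambda$ over the whole time interval is $o(1)$.

\subsection{Derivation of the PCTC}

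It remains to evaluate $\la S,Y\ra$ in (\ref{eq:mod}) up to $O(\eps\sigma)$. By (\ref{eq:S}) it is a sum of integrals of four factors, one of which is $Y$. Each integral is $O(\sigma^{3/2})=O(\eps\sigma)$ unless three factors belong to soliton $k$ and the fourth to a neighbor. In the remaining integrals we may replace $\Psi_k$ by $Qn_k$ and $Y$ by (\ref{eq:Y0}).

The tails of the neighbors need more care. Define
\begin{equation}\label{eq:h}
h_k^\pm=\eps^{-2}\exp\Big(-|\xi_{k\pm1}-\xi_k|\big[1+\eps(b_{k\pm1}\pm ip_{k\pm1}+i\gamma)\big]\Big)n_{k\pm1},
\end{equation}
with $h_1^-=h_N^+=0$. We use (\ref{eq:U1}), the relation $\theta(y)=-\gamma|y|+O(1)$, and the inequality $|\sech y-2e^{y}|\le e^{2y}$. With $y=x-\xi_k$ they give
\[
\Psi_{k\pm1}=2\eps^2e^{\pm y}h_k^\pm+O\big(\eps\sigma(1+|y|)^Me^{2|y|}\big).
\]
Consequently
\[
\la S,Y\ra=2\eps^2\sum_\pm\Big\la Q^2e^{\pm y}\big(h_k^\pm+2\re(n_k^\dag h_k^\pm)n_k\big),Y^0\Big\ra+O(\eps\sigma).
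\]
Now take $Y^0=Q'n_k$, $Y^0=iQn_k$ and $Y^0=Qe$ with $n_k^\dag e=0$. The leading parts of $\la X,iY\ra$ are $-m_k^2$, $-m_k^3$ and $2\re\big((m_k^4)^\dag ie\big)$, respectively. The integrals (\ref{eq:int}) give, up to $O(\eps\sigma+\eps\|w\|_\loc)$,
\begin{gather*}
m_k^2=4\eps^2\re n_k^\dag(h_k^+-h_k^-),\qquad m_k^3=-4\eps^2\im n_k^\dag(h_k^++h_k^-),\\
\Pi_km_k^4=2i\eps^2\Pi_k(h_k^++h_k^-).
\end{gather*}
The other components of $m_k$ are bounded by (\ref{eq:m}). Since $\|w\|_\loc\le C_2\sigma+\eps\lambda$, we have proved the following result.

\begin{theorem}\label{th:1}
Assume (\ref{eq:bal}). Let $\tau_0=\infty$ if $\gamma<0$, and let $\tau_0$ be any fixed finite number otherwise. Let $\eps$ be small, $\eps^J\le\sigma\le K\eps^2$ and $s=\sigma/\eps^2$. For every admissible datum, the solution of (\ref{eq:main}) exists and has the form (\ref{eq:dec}) until $\tau=\tau_0$ or until the parameters leave $\mathcal A$. On this whole interval
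\[
\|w\|\le C\big(\sigma+e^{\gamma\tau/2}\|w(0)\|\big)
\]
and, with $R=\eps s+\lambda(\tau)$,
\begin{equation}\label{eq:PCTC}\begin{aligned}
\dot\xi_k&=p_k+O(R),\\
\dot p_k&=P(\xi_k,p_k,b_k)+4\re n_k^\dag(h_k^+-h_k^-)+O(R),\\
\dot b_k&=B(\xi_k,p_k,b_k)-4\im n_k^\dag(h_k^++h_k^-)+O(R),\\
\dot n_k&=i\big(b_k+O(R)\big)n_k+2i\eps\,\Pi_k(h_k^++h_k^-)+O(\eps R).
\end{aligned}\end{equation}
In the last line the term $O(R)$ is a real scalar. The function $\lambda\ge0$ satisfies $\int\lambda\,d\tau=o(1)$. It vanishes for $\tau\ge C|\log\eps|$, and it vanishes identically if $\|w(0)\|\le K\sigma$.
\end{theorem}

To recover the usual chain, keep only $P_0$ and $B_0$, replace the square bracket in (\ref{eq:h}) by $1$, and drop the remainders and the term with $\Pi_k$. Then $n_k=e^{i\delta_k}n_k(0)$ with $\dot\delta_k=b_k$. The variables $q_k=-\xi_k+i\delta_k$ obey
\begin{equation}\label{eq:CTC}
\ddot q_k=-4\eps^{-2}\big(c_ke^{q_{k+1}-q_k}-c_{k-1}e^{q_k-q_{k-1}}\big)+W'(\xi_k)-i\Gamma\dot\delta_k ,
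\end{equation}
where $c_k=n_k^\dag(0)n_{k+1}(0)$ and $c_0=c_N=0$. This is the leading order of the PCTC of \cite{GT} in our scaling. The discarded terms are $O(\eps|\log\eps|+\lambda)$, and the remaining vector field is uniformly Lipschitz in $\mathcal A$. Gronwall's inequality therefore gives:

\begin{corollary}\label{cor:1}
Let $\sigma=K\eps^2$ and fix $\tau_1<\infty$. Suppose that the solution of (\ref{eq:CTC}) with the initial parameters of an admissible datum satisfies $|p_k|,|b_k|\le K/2$ and $e^{-\Delta_k}\le\sigma/2$ on $[0,\tau_1]$. Then, for any sign of $\gamma$, it differs from the true parameters by $o(1)$ on that interval. If $\|w(0)\|\le K\sigma$, the difference is $O(\eps|\log\eps|)$.
\end{corollary}

\section{Gain/loss terms compatible with permanent pinning}

From now on $A>0$, $\Gamma\neq0$ and $\omega^2=W''(0)=A\Omega^2F/2$. According to (\ref{eq:CTC}), an isolated soliton oscillates in its well without damping. Its fate is decided by the higher terms of $P$.

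\subsection{The friction force}

The equation $B(0,0,b)=0$ has a unique small root $b_*(\eps)=O(\eps)$, which is odd in $\eps$ by symmetry (b). Hence $P(\xi,p,b_*)$ is even in $\eps$. Write $z=(\xi,p)$ and $a=b-b_*$. By Lemma~\ref{lem:U} there are constants $f_0,f_1$ such that
\begin{equation}\label{eq:PB}\begin{aligned}
P&=-W'(\xi)+\eps^2(f_0\xi-f_1p)+O\big(\eps|a||z|+\eps^2|z|^3+\eps^3|z|\big),\\
B&=-\Gamma a+O\big(\eps|a|+\eps|z|^2\big).
\end{aligned}\end{equation}

\begin{lemma}\label{lem:fr}
The friction coefficient is $f_1=\omega^2\Phi$, with $\Phi$ given by (\ref{eq:Phi}).
\end{lemma}

\begin{proof}
The coefficient is not affected by the truncation, so we work with the formal series at $b=b_*$. By (b), $\rho=Q^2+O(\eps^2)$ is even in $\eps$ and $v=\eps\theta'+O(\eps^3)$ is odd in $\eps$. Let $\tilde\rho,\tilde v$ be their parts linear in $(\xi,p)$. By (a), $\tilde\rho$ is odd in $y$ and $B$ has no linear part. Thus $\mathcal D$ acts on linear parts as $p\,\partial_\xi-\omega^2\xi\,\partial_p+O(\eps^2)$.

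The linearization at $Q^2$ of the bracket in (\ref{eq:M2}) is the symmetric operator
\[
\mathcal Kf=\frac1{2Q}L_+\frac fQ,\qquad \mathcal K(QQ')=0 .
\]
At order $\eps^2$, eq.~(\ref{eq:M2}) shows that the coefficient of $p$ in $\tilde\rho$ is a multiple of $QQ'$. This multiple is zero, since $\int y\tilde\rho=0$. We may therefore write
\[
\tilde\rho=\eps^2\rho_2\xi+\eps^4(\rho_4p+\hat\rho_4\xi)+\dots,\qquad \tilde v=\eps^3(v_1\xi+v_2p)+\dots,
\]
where $\mathcal K\rho_2=\omega^2y-V'(y)$. Put $g_1=\gamma+2\beta Q^2+3\eta Q^4$. The terms $\eps^3\xi$ and $\eps^3p$ of (\ref{eq:M1}), and the term $\eps^4p$ of (\ref{eq:M2}), give
\begin{gather*}
(Q^2v_1+\theta'\rho_2)'=2g_1\rho_2,\qquad (Q^2v_2)'=-\rho_2,\\
f_1=v_1+(\theta'v_2)'+(\mathcal K\rho_4)' .
\end{gather*}
Multiply the last equation by $Q^2$ and integrate. The term with $\rho_4$ drops out, and
\[
2f_1=\int Q^2v_1+\int2T\theta'\,Q^2v_2 .
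\]
Let $\Xi(y)=\int_0^y2T\theta'=-2\gamma(y-T)+\frac4{15}\eta T^3$. Integration by parts and the first two equations give
\[
2f_1=\int\rho_2\,(\Xi-\theta'-2yg_1)\,dy .
\]
Eliminating $\beta$ by (\ref{eq:bal}), we have
\begin{align*}
\Xi-\theta'-2yg_1={}&-\gamma\,(4y-3T-6yQ^2)\\
&+\tfrac25\eta\,\big(\tfrac23T-\tfrac53TQ^2+8yQ^2-15yQ^4\big).
\end{align*}
By (\ref{eq:table}) this equals $\mathcal K(2Q^2\varphi)$, where $\varphi=-\gamma\varphi_1+\frac25\eta\varphi_2$ and
\begin{equation}\label{eq:varphi}
\varphi_1=2y^2T-y,\qquad \varphi_2=6y-5yQ^2-\tfrac{16}3T\log\cosh y .
\end{equation}
The symmetry of $\mathcal K$ now gives $f_1=\int Q^2\varphi\,(\omega^2y-A\Omega\sin\Omega y)\,dy$. In the Appendix this integral is shown to equal $\omega^2\Phi$.
\end{proof}

\subsection{The bound state regime for all times}

Fix $\kappa>3$ and choose minima $x_1<\dots<x_N$ of $V$ with
\begin{equation}\label{eq:wells}
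x_{k+1}-x_k\ge\kappa|\log\eps| .
\end{equation}
We call a train \emph{$r$-pinned} if $|\xi_k-x_k|$, $|p_k|$, $|b_k|$ and $\|w\|$ are all at most $r$. No condition is imposed on the phases or polarizations. We say that \emph{pinned trains are stable} if for every $r>0$ there is $r'>0$ with the following property. For all sufficiently small $\eps$ and all wells satisfying (\ref{eq:wells}), every admissible $r'$-pinned datum gives a global solution that is $r$-pinned for all $t\ge0$.

Let $\Delta$ be the smallest of the numbers $x_{k+1}-x_k$ and $J|\log\eps|$. We take $\sigma=e^{1-\Delta}$, so that $s|\log\eps|=o(\eps)$. Let $z$ and $a$ now denote the vectors with components $z_k=(\xi_k-x_k,p_k)$ and $a_k=b_k-b_*$.

\begin{theorem}\label{th:2}
Assume (\ref{eq:bal}), $A>0$ and $\gamma\Gamma\Phi\ne0$. For every $N$ and $d$, pinned trains are stable if and only if
\[
\gamma<0,\qquad\Gamma>0,\qquad\Phi>0 .
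\]
In that case, for admissible $r'$-pinned data with $r'$ small, Theorem~\ref{th:1} holds for all $t\ge0$, and
\begin{equation}\label{eq:decay}
|z|^2+|a|^2\le C\big(r'^2+o(1)\big)e^{-c\eps^2\tau}+C\big(s+\eps^{-2}s^2\log^2\eps\big).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\gamma<0$. Theorem~\ref{th:1} applies as long as $|z|,|a|\le r_0$, where $r_0<1/2$ is a small constant. Define
\begin{gather*}
E(\xi,p)=\tfrac12p^2+W(\xi)-W(0)+\tfrac12\eps^2(f_1\xi p-f_0\xi^2),\\
I_0=\sum_kE(z_k)-4\eps^{-2}\sum_{k<N}e^{-\Delta_k}\re n_k^\dag n_{k+1}.
\end{gather*}
The second part of $I_0$ is $O(s)$. By (\ref{eq:PCTC}) its derivative is
\[
4\eps^{-2}\sum_{k<N}(p_{k+1}-p_k)e^{-\Delta_k}\re n_k^\dag n_{k+1}+O(s|a|+sR).
\]
This sum cancels the leading part of the work $\sum_k4p_k\re n_k^\dag(h_k^+-h_k^-)$ done by the interaction forces, leaving $O(\eps s|\log\eps||z|)$. With (\ref{eq:PB}) we obtain
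\begin{align*}
\dot I_0={}&-\tfrac12\eps^2f_1\sum_k\big(p_k^2+\omega^2(\xi_k-x_k)^2\big)\\
&+O\big(\eps|a||z|^2+\eps^2|z|^4+\eps^3|z|^2+\eps s|\log\eps||z|+s|a|+\eps s^2+\lambda\big),\\
\frac{d|a|^2}{d\tau}={}&-2\Gamma|a|^2+O\big(\eps|a|^2+\eps|a||z|^2+s|a|+\lambda\big).
\end{align*}
Put $I=\sgn(\Phi)I_0+\sgn(\Gamma)|a|^2$. For $r_0$ and $\eps$ small, Lemma~\ref{lem:fr} and Young's inequality give
\begin{equation}\label{eq:I}
\dot I\le-c\eps^2\big(|z|^2+|a|^2\big)+Cs^2\log^2\eps+C\lambda .
\end{equation}

If $\Gamma>0$ and $\Phi>0$, then $I$ is comparable to $|z|^2+|a|^2$ up to $O(s)$. Integration of (\ref{eq:I}), with the properties of $\lambda$, gives (\ref{eq:decay}). The right hand side of (\ref{eq:decay}) is at most $Cr'^2+o(1)$. So for small $r'$ the solution never leaves the region $|z|,|a|\le r_0$, and stability follows.

If $\Gamma<0$ or $\Phi<0$, then for every small $r'$ there are admissible $r'$-pinned data with $I(0)\le-cr'^2$. Since $I\ge-C(|z|^2+|a|^2+s)$, inequality (\ref{eq:I}) implies $\dot I\le c'\eps^2I+o(\eps^2)+C\lambda$ for some $c'>0$. Hence $I\le(I(0)+o(1))e^{c'\eps^2\tau}$. As $I$ is bounded in the region $|z|,|a|\le r_0$, the solution must leave this region. Stability fails.

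Finally let $\gamma>0$, and suppose that pinned trains are stable. For small $r$ there is $x_*$ such that every $r$-pinned train has $g(|u|^2)\ge\gamma/2$ on $x\ge x_*$. Let $\chi$ increase from $0$ to $1$ on $[x_*,x_*+\ell]$, with $|\chi'|\le2/\ell$. While the train is $r$-pinned, $\mathcal M=\int\chi|u|^2$ satisfies
\[
\mathcal M_t=\int\chi'\im(u^\dag u_x)+2\eps\int\chi g(|u|^2)|u|^2\ge\eps\gamma\mathcal M-\frac C\ell .
\]
Take for $w(0)$ a bump of fixed shape and norm $\eps$, placed far to the right of $x_*+\ell$. Add the arbitrarily small correction needed for (\ref{eq:dec}). Then $\mathcal M(0)\ge c\eps^2$. If $\ell$ is a large multiple of $\eps^{-3}$, it follows that $\mathcal M\to\infty$. This is impossible for an $r$-pinned train.
\end{proof}

\begin{remark}
For $\Omega=\pi/4$, the value used in \cite{GT}, formulas (\ref{eq:Phi}) give $\Phi_1>1.2$ and
\[
\Phi_2\le\frac{\Omega^2}{15}\sum_{j\ge1}\Big(\frac5{j^2}-\frac8{j^3}+\frac4{j^4}\Big)<\frac{\Omega^2}5<\frac18 .
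\]
So the window (\ref{eq:window}) contains $15/8<\eta/\gamma\le9$. An example is $(\gamma,\beta,\eta)=(-1,11/2,-5)$. As $\Omega\to\infty$, $\Phi_1$ stays bounded and $\Phi_2\to\infty$, so the window is empty for potentials of short period.
\end{remark}

\begin{remark}
Neither choice proposed in \cite{GT} lies in the window. For $\eta=0$ and $\beta=-3\gamma/2$ we have $\Gamma=4\gamma$, so the conditions $\gamma<0$ and $\Gamma>0$ exclude each other. The second choice has $\gamma>0$. Good agreement over finite times is consistent with this, by Corollary~\ref{cor:1}.
\end{remark}

\section{Effect of gain/loss on the polarization vectors}

Consider the stable case of Theorem~\ref{th:2} with $\kappa>4$. Assume that the smallest distance between the chosen wells is at most $J|\log\eps|$, so that it equals $\Delta$. Recall that $J$ can be taken as large as we wish.

Now $s\log^2\eps\le\eps^2$. By (\ref{eq:decay}), for $\tau\ge C\eps^{-2}|\log\eps|$ we have $|z|^2\le Cs$ and $\lambda=0$. The equation for $b_k$ gives $\dot a_k=-\Gamma a_k+O(\eps|a_k|+s)$, so $a=O(s)$ after a further time $O(|\log\eps|)$. Thus, from a time $\tau_1=O(\eps^{-2}|\log\eps|)$ on,
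\[
\dot a_k=-\Gamma a_k-4\im n_k^\dag(h_k^++h_k^-)+O(\eps s).
\]
We eliminate the amplitudes by setting
\[
\tilde n_k=e^{i(a_k/\Gamma-b_*\tau)}n_k,\qquad \tilde h_k=\eps^{-2}\sum_{j=k\pm1}e^{-(1+i\eps\gamma)|x_j-x_k|}\,\tilde n_j .
\]
Since $z$, $a$ and $b_k$ are $O(\eps)$, we have $\tilde h_k=e^{i(a_k/\Gamma-b_*\tau)}(h_k^++h_k^-)+O(\eps s)$. The last equation of (\ref{eq:PCTC}) becomes a closed chain for $N$ unit vectors, valid for all $\tau\ge\tau_1$:
\begin{equation}\label{eq:spin}
\frac{d\tilde n_k}{d\tau}=-i\Big(\frac4\Gamma\im\tilde n_k^\dag\tilde h_k+O(\eps s)\Big)\tilde n_k+2i\eps\,\Pi_k\tilde h_k+O(\eps^2s).
\end{equation}
The coupling in (\ref{eq:spin}) is complex, because gain/loss makes the soliton tails oscillate. This property of the tails is known from the scalar theory \cite{Mal}. Its effect on the polarizations exceeds the last remainder by the large factor $\Delta$, which allows us to draw the following conclusion.

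\begin{theorem}\label{th:3}
Under the assumptions of this section let $N=2$. For all initial phases and polarizations,
\[
|n_1^\dag n_2|^2\ge1-\frac C\Delta\qquad\text{for all sufficiently large }t .
\]
More precisely, the times $\tau\ge\tau_1$ at which this inequality fails lie in an interval of length at most $Ce^{\Delta}\Delta^{-1}\log\Delta$.
\end{theorem}

\begin{proof}
Put $\tilde n_1^\dag\tilde n_2=\mathsf x+i\mathsf y$, $s_0=\eps^{-2}e^{-\Delta}$ and $\alpha=\eps|\gamma|\Delta=o(1)$. Then $\tilde h_1=s_0e^{i\alpha}\tilde n_2$ and $\tilde h_2=s_0e^{i\alpha}\tilde n_1$. Equation (\ref{eq:spin}) gives
\[
\dot{\mathsf x}=-\frac{8s_0\cos\alpha}\Gamma\,\mathsf y^2-4\eps s_0\sin\alpha\,(1-\mathsf x^2-\mathsf y^2)+O\big(\eps s_0|\mathsf y|+\eps^2s_0\big).
\]
The first term absorbs all other terms containing $\mathsf y$, at the cost of $O(\eps^2s_0)$. Since $\sin\alpha\ge\alpha/2$, there is $C_3>0$ such that
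\[
\dot{\mathsf x}\le-2|\gamma|\Delta e^{-\Delta}\big(1-\mathsf x^2-C_3/\Delta\big).
\]
On the interval $\{\mathsf x:1-\mathsf x^2\ge2C_3/\Delta\}$ this gives $\dot{\mathsf x}\le-|\gamma|\Delta e^{-\Delta}(1-\mathsf x^2)$. Hence $\mathsf x$ crosses that interval at most once, within the stated time. At all other times $|n_1^\dag n_2|^2\ge\mathsf x^2\ge1-2C_3/\Delta$.
\end{proof}

\begin{remark}
The alignment is caused by gain/loss. For $g=0$ the matrix $\int uu^\dag dx$ is conserved. On a two-soliton train it equals $2(n_1n_1^\dag+n_2n_2^\dag)+o(1)$, so $|n_1^\dag n_2|$ keeps its initial value up to $o(1)$. In Theorem~\ref{th:3}, even orthogonal polarizations end up nearly parallel. Freezing the polarizations, as in \cite{GT,GT2}, is thus correct on the time scale of Corollary~\ref{cor:1}, but not for all times.
\end{remark}

\section*{Concluding Remarks and Open Problems}

When $\gamma<0$, radiation leaves the soliton cores and is absorbed outside them. This is why the PCTC (\ref{eq:PCTC}) holds with remainders that do not grow in time. Over long times two small terms of that system become decisive. The friction $\eps^2\omega^2\Phi$ determines whether the potential holds the train, and the phase of the coupling (\ref{eq:h}) aligns the polarizations.

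Our results are asymptotic in $\eps$, and the constants depend on $N$. Theorem~\ref{th:1} covers distances down to $2|\log\eps|-O(1)$, whereas Theorem~\ref{th:2} needs $\kappa>3$. To close this gap one would have to compute the friction produced by the interaction itself. It also remains to treat the borderline cases $\gamma\Gamma\Phi=0$ and to classify the final states of the chain (\ref{eq:spin}) for $N\ge3$.

\appendix
\section{Integrals and identities}

In Sections 2 and 3 we used
\begin{equation}\label{eq:int}\begin{gathered}
\int Q^2=2,\qquad\int Q^4=\frac43,\qquad\int Q^6=\frac{16}{15},\qquad \int yQQ'=-1,\\
\int Q\Lambda=1,\qquad\int Q^3e^{\pm y}=2,\qquad\int Q^2Q'e^{\pm y}=\mp\frac23 .
\end{gathered}\end{equation}
The operator $\mathcal L\varphi:=\mathcal K(2Q^2\varphi)=-\frac12\varphi''+T\varphi'-2Q^2\varphi$ satisfies
\begin{equation}\label{eq:table}\begin{aligned}
\mathcal L(y)&=T-2yQ^2, & \mathcal L(y^2T)&=2y-T-4yQ^2,\\
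\mathcal L(T\log\cosh y)&=T-\tfrac52TQ^2,\quad & \mathcal L(yQ^2)&=3TQ^2-4yQ^2+3yQ^4 .
\end{aligned}\end{equation}

To complete the proof of Lemma~\ref{lem:fr}, put
\[
\mathcal J_\Omega[\varphi]=\frac2{\Omega F}\int Q^2\varphi\sin\Omega y\,dy,\qquad \mathcal J_0[\varphi]=\lim_{\Omega\to0}\mathcal J_\Omega[\varphi]=\int Q^2\varphi\,y\,dy .
\]
Then $f_1=\omega^2(\mathcal J_0-\mathcal J_\Omega)[\varphi]$. Euler's beta integral and the product formula for the gamma function give
\[
F_q(\Omega):=\int Q^q\cos\Omega y\,dy=F_q(0)\prod_{j\ge0}\Big(1+\frac{\Omega^2}{(q+2j)^2}\Big)^{-1}.
\]
In particular $F_2=F$, $F_4=(4+\Omega^2)F/6$ and $F'/F=-2\Omega\sum_{j\ge1}(4j^2+\Omega^2)^{-1}$. Also $\int Q^qT\sin\Omega y\,dy=\Omega F_q/q$. Differentiating these formulas in $\Omega$ and $q$, we obtain
\begin{gather*}
\mathcal J_\Omega[y]=-\frac{2F'}{\Omega F},\qquad \mathcal J_\Omega[y^2T]=-\frac{2F'+\Omega F''}{\Omega F},\\
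\mathcal J_\Omega[yQ^2]=-\frac{(4+\Omega^2)F'}{3\Omega F}-\frac23,\\
(\mathcal J_0-\mathcal J_\Omega)[T\log\cosh y]=\sum_{j\ge1}\frac{\Omega^2}{j(4j^2+\Omega^2)} .
\end{gather*}
For the functions (\ref{eq:varphi}), with $F=2Z/\sinh Z$, this yields
\begin{align*}
(\mathcal J_0-\mathcal J_\Omega)[\varphi_1]&=\frac{\pi^2}3+\frac{2(F'+\Omega F'')}{\Omega F}=\Phi_1,\\
(\mathcal J_0-\mathcal J_\Omega)[\varphi_2]&=\sum_{j\ge1}\frac{\Omega^2}{4j^2+\Omega^2}\Big(\frac{10}3+\frac8{3j^2}-\frac{16}{3j}\Big)=\frac52\Phi_2 .
\end{align*}
Hence $f_1=\omega^2(-\gamma\Phi_1+\eta\Phi_2)=\omega^2\Phi$.

\end{document}
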